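# On Honest Verifiers and Private Coins in Perfect Zero Knowledge

Claude

*Autonomous unpublished manuscript*

## Abstract

Every proof that is statistical zero knowledge for the honest verifier can be converted into one that uses public coins and is statistical zero knowledge for all verifiers. Whether the same holds for *perfect* zero knowledge (PZK) has been open since these conversions were found in the 1990s. We show that both fail relative to an oracle.

1. There is an oracle relative to which some language has a two-message honest-verifier PZK proof, but no PZK proof against general verifiers and no public-coin honest-verifier PZK proof.
2. Relative to the same oracle, PZK proofs cannot in general be given perfect completeness, and PZK is not closed under union.

The first result comes from a tight, unconditional query lower bound. Deciding whether two injective functions on $N$ points have disjoint or equal images takes one query in honest-verifier PZK. Against general verifiers it takes $\Theta(\sqrt N)$ queries, which is as many as with no prover at all. The bound holds for any number of rounds, any amount of communication, and simulators that may fail with any probability below 1.

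The proof builds a cheating prover from a combination of honest provers with positive and negative coefficients. It then shows that perfect simulation forces the negative part to be small.

**Keywords:** perfect zero knowledge, honest verifier, public coins, oracle separations, proofs of proximity

## 1 Introduction

We study interactive proofs whose verifier's view can be simulated with no error, and ask which of the basic theorems on statistical zero knowledge remain true for them.

### 1.1 Unconditional zero knowledge with a single prover

**Probabilistic checking.** Ben-Sasson, Chiesa, Forbes, Gabizon, Riabzev, and Spooner [BCF+16] asked what single-prover proof systems can and cannot do in perfect zero knowledge. They gave PZK interactive PCPs for $\#\mathbf P$ and PZK interactive oracle proofs for $\mathbf{NEXP}$. Later work removed the interaction [GOS24], reached constant query complexity [GOS25], and reached quasilinear length [PF26]. When the verifier probabilistically checks the prover's messages, perfect simulation therefore costs nothing in expressive power.

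**Interactive proofs.** Much less is understood about the original model of [GMR89], in which the verifier reads every message. For *statistical* zero knowledge (SZK) this model has a robust theory:

- private coins can be made public [Oka00];
- security against the honest verifier implies security against all verifiers [GSV98];
- completeness can be made perfect, and the class is closed under Boolean operations [Oka00, Vad99, SV03].

Thus all the natural definitions give the same class, and a protocol designer only needs to handle the honest verifier.

### 1.2 Is perfect zero knowledge equally robust?

Each of the transformations above introduces a small simulation error, so none applies to PZK (see [Vad99, Mal15]). The central question is the following.

> *Can every honest-verifier PZK proof be made PZK against all verifiers? Can it be made public coin?*

The question already arises for the standard first example. In the protocol for graph non-isomorphism [GMW91], the verifier permutes one of two graphs and the prover says which one it was. This is perfectly simulatable for the honest verifier. The version for general verifiers has a simulator that occasionally performs an exhaustive search, so it is efficient only in expectation.

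There was some reason to expect a positive answer. Constant-round public-coin protocols can be protected against malicious verifiers [DGOW95], and for *quantum* proofs honest-verifier PZK equals general PZK [Kob08].

The main negative results are those of Bouland, Chen, Holden, Thaler, and Vasudevan [BCH+17]. They gave oracles relative to which $\mathbf{SZK}\neq\mathbf{PZK}$ and $\mathbf{PZK}$ is not closed under complement. Their method places even honest-verifier PZK inside $\mathbf{PP}$, so it cannot tell the two kinds of verifier apart. Appendix A has more on prior work.

### 1.3 Results

We use the standard definition of PZK [Gol01, BCH+17]. The simulator runs in strict polynomial time and may announce failure with probability at most $1/2$. When it does not fail, its output is distributed exactly as the verifier's view.

#### 1.3.1 Honest verifiers and private coins

**Theorem 1.1** (informal statement of Theorem 7.1, part 1). *Relative to an oracle, some language has a two-message honest-verifier PZK proof, but has neither a PZK proof against general verifiers nor a public-coin honest-verifier PZK proof.*

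To our knowledge this is the first separation of honest-verifier PZK from either class. It shows that the theorems of Okamoto and of Goldreich, Sahai, and Vadhan have no relativizing analogue for perfect simulation.

The separating problem is a black-box form of graph non-isomorphism. In the *disjoint images* problem $\mathsf{DI}_N$, the input is a pair of injective functions from $N$ points to $4N$ points. Their images are disjoint in yes instances and equal in no instances. The protocol above solves it for the honest verifier with one query.

**Theorem 1.2** (informal statement of Theorem 5.1). *Consider any proof system for $\mathsf{DI}_N$ with completeness $c$ and soundness error $s$. Suppose that the view of the verifier that sends uniformly random messages can be simulated perfectly. If the honest verifier and this simulator each make at most $d$ queries, then $c-s\le 80d^2/N$.*

A verifier that searches for a collision on its own matches this bound up to the constant. So in perfect zero knowledge the prover is of no use for this problem.

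The theorem is sensitive to the size of the range. If the range has $2N$ points rather than $4N$, there is even a non-interactive PZK proof: the prover inverts a random point.

Theorem 1.2 also gives an unconditional separation for interactive proofs of proximity. For the property of being injective, honest-verifier PZK needs a constant number of queries, while general PZK needs $\Omega(\sqrt N)$ (Corollary 5.7).

#### 1.3.2 Perfect completeness and unions

Two further theorems about SZK fail, for a simpler reason.

**Theorem 1.3** (informal statement of Theorem 7.1, parts 2 and 3). *Relative to the same oracle:*

1. *some language in $\mathbf{BPP}$ has no honest-verifier PZK proof with perfect completeness;*
2. *the union of a language in $\mathbf{BPP}$ and a language in $\mathbf{PZK}$ need not have an honest-verifier PZK proof.*

**Scope.** Theorems 1.1 and 1.3 are relativized. An unrelativized separation of honest-verifier PZK from PZK would imply $\mathbf P\ne\mathbf{NP}$. Our bounds concern the simulator's worst-case number of queries, so they do not rule out simulators that are efficient only in expectation.

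## 2 Techniques

### 2.1 From perfect simulation to nonnegative representations

A verifier that sends random messages reaches every transcript. A perfect simulator for it therefore describes the prover's entire strategy. Up to normalization, each of the prover's probabilities is a *nonnegative* combination of conjunctions on a few input positions. We call such a prover *conical*, after the conical juntas of [GLM+16].

The natural prover for $\mathsf{DI}_N$ is not conical. Given $y$, it reports that $y$ has no preimage with probability
$$1-\sum_x[f(x)=y].$$
This expression has degree one, but it is nonnegative only for the global reason that $f$ is injective. We must show that no protocol can avoid expressions like it.

### 2.2 Signed provers

A no instance $g$ differs from every yes instance in half of its positions, so no honest prover is a good approximation to a cheating one. We combine honest provers with signs instead.

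Suppose $g(x)=g(x')=y$, and let $a,a'$ be unused values. On the two positions $x,x'$, consider the formal combination
$$(y,a')+(a,y)-(a,a').$$
Each of the three assignments is injective, and the coefficients sum to 1. On either position alone, the combination is exactly the value $y$.

Taking a product over all colliding pairs gives a signed combination of yes instances. It agrees with $g$ on every conjunction that does not read both ends of a pair. The corresponding combination of honest provers obeys all the linear constraints of a strategy, but some of its "probabilities" may be negative. If the negative mass is small, we can round it to a real prover that cheats on $g$.

For the natural prover the negative mass is large. Given $y$, the signed prover answers $x$ with weight $1$, answers $x'$ with weight $1$, and reports no preimage with weight $-1$.

### 2.3 Bounding the negative mass

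For a conical prover, negative mass can only come from conjunctions that read both ends of a colliding pair. The pairs are hidden, so such conjunctions should carry an $O(d^2/N)$ fraction of the total absolute mass.

The obstacle is that we have no useful initial bound on the absolute mass, since the combination has $3^N$ summands. We bound it in terms of itself. Let $B$ be the largest expected absolute mass that any $d$-query verifier can generate. A switching argument separates the offending pair, and charges the negative mass against one verifier to the absolute mass against slightly modified verifiers. The negative mass is therefore $O(d^2/N)\cdot B$. The signed mass is a known quantity $\zeta$, so
$$B\le\zeta+O(d^2/N)\cdot B.$$
This bounds $B$, and hence the negative mass. The number of rounds plays no role.

### 2.4 Identities that extend too far

Perfect simulation of the honest verifier is equivalent to a system of low-degree polynomial identities in the input. If the yes instances contain a large Hamming ball, these identities hold on every input. The simulator then defines a legal prover on no instances too. Both parts of Theorem 1.3 follow from this.

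### 2.5 Roadmap

Definitions are in Section 3. The remaining sections are organized as follows.

| Section | Statement | Content |
|---|---|---|
| 4 | Lemmas 4.1 and 4.2 | conical provers and rounding |
| 5 | Theorem 1.2/5.1 | the lower bound for disjoint images |
| 6 | Theorems 6.2 and 6.3 | perfect completeness and unions |
| 7 | Theorems 1.1 and 1.3/7.1 | the oracle |

## 3 Definitions

### 3.1 Basic notation

For a real number $u$, let $u^+=\max(u,0)$ and $u^-=\max(-u,0)$. Let $(m)_k=m(m-1)\cdots(m-k+1)$.

An input is a function $f\colon X\to Y$ between finite sets, accessed by queries. A *$d$-query algorithm* has a finite space of coins and makes at most $d$ queries, for every input and all coins. We assume that it never repeats a query.

A *term* is a partial function $t$ from $X$ to $Y$. We write $t(f)=1$ if $f$ extends $t$, and $t(f)=0$ otherwise.

### 3.2 Provers, verifiers, and flows

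By padding, every protocol has a fixed number $r$ of rounds and a fixed message length $\ell$. A *transcript* is a sequence $\tau=(c_1,a_1,\dots,c_r,a_r)$, where the verifier sends $c_i$ and the prover replies with $a_i$. A *prefix* consists of the first $i$ rounds of a transcript, for some $0\le i\le r$.

**Definition 3.1.** A *flow* is a real-valued function $F$ on prefixes such that
$$\sum_a F(\tau c a)=F(\tau)$$
for every prefix $\tau$ of fewer than $r$ rounds and every message $c$.

We identify a prover $P$ with its sequence form [vS96]. That is, $P(\tau)$ is the probability that $P$ sends the prover messages of $\tau$ when given the verifier messages of $\tau$. Provers are exactly the nonnegative flows with $P(\varnothing)=1$.

For a verifier $W$ with input $f$ and a transcript $\tau$, let $W^f(\tau)$ be the probability that $W$ sends the verifier messages of $\tau$ when given its prover messages. Let $W^f_{\rm acc}(\tau)$ be the probability that it does so and accepts. The interaction of $W$ with $P$ produces $\tau$ with probability $W^f(\tau)P(\tau)$.

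Sums over $\tau$ range over complete transcripts. For every flow $F$, verifier $W$, and input $f$,
$$\sum_\tau W^f(\tau)F(\tau)=F(\varnothing). \tag{1}$$
To see this, fix the coins of $W$ and sum out the prover's messages from last to first.

### 3.3 Perfect zero knowledge

A *$(c,s)$-proof system* for a promise problem consists of a verifier $V$ and a prover $P_f$ for each yes instance $f$. On a yes instance, $P_f$ makes $V^f$ accept with probability at least $c$. On a no instance, no prover makes $V$ accept with probability more than $s$.

The *view* of a verifier consists of its coins and the transcript.

**Definition 3.2.** A *perfect simulator* for a verifier $W$ is an algorithm $S$ that outputs either a view or $\bot$, such that for every yes instance $f$:

- $z(f):=\Pr[S^f\ne\bot]$ is positive; and
- conditioned on not being $\bot$, the output of $S^f$ is distributed as the view of $W^f$ interacting with $P_f$.

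Let $V_{\rm rand}$ be the verifier that makes no queries and sends uniformly random messages. Its view is just the transcript. In a *public-coin* system the honest verifier sends its messages as $V_{\rm rand}$ does, so a perfect simulator for $V$ gives one for $V_{\rm rand}$.

For an oracle $O$, the following classes consist of languages with a $(2/3,1/3)$-proof system. Verifiers and simulators are strict polynomial-time machines with access to $O$, and simulators must have $z\ge1/2$.

- $\mathbf{HVPZK}^O$: the honest verifier has a perfect simulator.
- $\mathbf{pubHVPZK}^O$: in addition, the system is public coin.
- $\mathbf{PZK}^O$: every polynomial-time verifier has a perfect simulator.

### 3.4 Problems

Let $X=X_0\sqcup X_1$ with $|X_0|=|X_1|=N$, and let $|Y|=M:=4N$.

**Definition 3.3.** An instance of $\mathsf{DI}_N$ is a function $f\colon X\to Y$ that is injective on $X_0$ and on $X_1$. It is a yes instance if $f(X_0)\cap f(X_1)=\emptyset$, that is, if $f$ is injective. It is a no instance if $f(X_0)=f(X_1)$. The problem $\mathsf{EI}_N$ (equal images) is its complement.

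**Definition 3.4.** An instance of $\mathsf{GapMaj}_N$ is a string in $\{0,1\}^N$. It is a yes instance if its weight is at least $2N/3$, and a no instance if its weight is at most $N/3$.

## 4 Conical provers and signed flows

We prove two facts that apply to every problem. The first extracts a nonnegative representation from a simulator. The second rounds a flow to a prover.

**Lemma 4.1.** *Suppose that $V_{\rm rand}$ has a $d$-query perfect simulator $S$. Then there are weights $w_{\tau,t}\ge0$, indexed by transcripts $\tau$ and terms $t$ with at most $d$ positions, such that for every yes instance $f$ and transcript $\tau$,*
$$\sum_t w_{\tau,t}\,t(f)=z(f)P_f(\tau). \tag{2}$$

*Proof.* Let $w_{\tau,t}$ be $2^{r\ell}$ times the probability, over the coins of $S$, of the following event: when its queries are answered according to $t$, the simulator queries exactly the positions of $t$ and outputs $\tau$. Then the left side of (2) is $2^{r\ell}\Pr[S^f=\tau]$. By Definition 3.2, $\Pr[S^f=\tau]=z(f)\,2^{-r\ell}P_f(\tau)$. ∎

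**Lemma 4.2.** *Suppose that no prover makes $V^g$ accept with probability more than $s$. Then every flow $F$ satisfies*
$$\sum_\tau V^g_{\rm acc}(\tau)F(\tau)\le s\,F(\varnothing)^++\sum_\tau V^g(\tau)F(\tau)^-.$$

*Proof.* We construct a nonnegative flow $G$ with $G\le F^+$. Set $G(\varnothing)=F(\varnothing)^+$. If $G(\tau)=0$, set $G(\tau ca)=0$. Otherwise set
$$G(\tau ca)=G(\tau)\cdot\frac{F(\tau ca)^+}{\sum_{a'}F(\tau ca')^+}.$$
In the second case, induction gives $F(\tau)\ge G(\tau)>0$. The denominator is at least $F(\tau)$, so it is positive and $G(\tau ca)\le F(\tau ca)^+$.

The flow $G$ is $F(\varnothing)^+$ times a prover. Hence $\sum_\tau V^g_{\rm acc}(\tau)G(\tau)\le sF(\varnothing)^+$. Since $F\le F^+$, $F^+-G\ge0$, and $V^g_{\rm acc}\le V^g$,
$$\sum_\tau V^g_{\rm acc}(\tau)F(\tau)\le sF(\varnothing)^++\sum_\tau V^g(\tau)\big(F(\tau)^+-G(\tau)\big).$$
Write $F^+=F+F^-$ and apply (1) to $F$ and to $G$. The last sum equals
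$$F(\varnothing)+\sum_\tau V^g(\tau)F(\tau)^--F(\varnothing)^+,$$
which is at most $\sum_\tau V^g(\tau)F(\tau)^-$. ∎

## 5 The lower bound for disjoint images

**Theorem 5.1** (formal statement of Theorem 1.2). *Consider a $(c,s)$-proof system for $\mathsf{DI}_N$ with a $d$-query verifier $V$. If $V_{\rm rand}$ has a $d$-query perfect simulator, then*
$$c-s\le\frac{80d^2}{N}.$$

We may assume $52d^2\le N$, since otherwise the bound exceeds 1. In particular $4d\le N$. Fix the weights of Lemma 4.1, and let
$$\zeta:=\mathbb E_f[z(f)]>0,$$
where $f$ is a uniformly random injection from $X$ to $Y$.

The proof has three steps. We construct a signed prover, bound its negative mass, and round it.

### 5.1 Step 1: the signed prover

**Construction 5.2.** Choose a uniformly random perfect matching $\pi$ between $X_0$ and $X_1$, and let $e(x)$ be the edge containing $x$. Call the $N$ edges and the $2N$ positions *labels*. Choose a uniformly random injection $\lambda$ from these $3N$ labels to $Y$. We call $\lambda(e)$ the *shared value* of an edge $e$, and $\lambda(x)$ the *private value* of a position $x$.

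1. Define $g(x):=\lambda(e(x))$. This is a no instance.
2. A *state* $\omega$ assigns to each edge one of $0,1,\ast$. For $x\in X_b$, define
$$f_\omega(x):=\begin{cases}\lambda(e(x))&\text{if }\omega_{e(x)}=b,\\ \lambda(x)&\text{otherwise.}\end{cases}$$
Every $f_\omega$ is injective, and so is a yes instance.
3. Let $\operatorname{sgn}(\omega)$ be $-1$ raised to the number of edges in state $\ast$. Define
$$F:=\sum_\omega\operatorname{sgn}(\omega)\,z(f_\omega)\,P_{f_\omega},\qquad \Lambda(t):=\sum_\omega\operatorname{sgn}(\omega)\,t(f_\omega).$$

The function $F$ is a linear combination of flows, so it is a flow. By (2), every transcript $\tau$ satisfies
$$F(\tau)=\sum_t w_{\tau,t}\,\Lambda(t). \tag{3}$$
For fixed $\pi$ and $\omega$, the function $f_\omega$ is a uniformly random injection. Also $\sum_\omega\operatorname{sgn}(\omega)=(1+1-1)^N=1$. Hence
$$\mathbb E[F(\varnothing)]=\zeta. \tag{4}$$

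**Claim 5.3.** *We have $\Lambda(t)=\prod_{e\in\pi}\Lambda_e(t)$, where for $e=\{x,x'\}$ the factor is as follows.*

- *If $t$ is defined on neither endpoint, then $\Lambda_e(t)=1$.*
- *If $t$ is defined on $x$ only, then $\Lambda_e(t)=1$ when $t(x)=\lambda(e)$, and $\Lambda_e(t)=0$ otherwise.*
- *If $t$ is defined on both, then $\Lambda_e(t)=1$ when $(t(x),t(x'))$ is $(\lambda(e),\lambda(x'))$ or $(\lambda(x),\lambda(e))$. It is $-1$ when the pair is $(\lambda(x),\lambda(x'))$, and $0$ otherwise.*

*Proof.* The sum over $\omega$ factors over the edges, and each factor has three summands. In the second case, the private value of $x$ occurs in two states with opposite signs, so it contributes zero. The other cases are immediate. ∎

In particular $\Lambda(t)\in\{-1,0,1\}$. If $\Lambda(t)=-1$, then $t$ takes the two private values on both endpoints of some edge.

### 5.2 Step 2: the negative mass is small

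In this step $W$ ranges over *all* $d$-query verifiers with $r$ rounds and message length $\ell$.

A *run* of $W$ is a triple $R=(\rho,\tau,v)$ of coins, a transcript, and a term, with the following property. Given coins $\rho$, the prover messages of $\tau$, and oracle answers according to $v$, the verifier sends the verifier messages of $\tau$ and queries exactly the positions of $v$. Thus $W^g(\tau)$ is the sum of $\Pr[\rho]\,v(g)$ over the runs with transcript $\tau$.

Give a pair $(R,t)$ the weight $\mu(R,t):=\Pr[\rho]\,w_{\tau,t}$. With probabilities taken over $(\pi,\lambda)$, define
$$\begin{aligned}
\operatorname{Pos}(W)&:=\sum_{R,t}\mu(R,t)\Pr[v(g)=1,\ \Lambda(t)=+1],\\
\operatorname{Neg}(W)&:=\sum_{R,t}\mu(R,t)\Pr[v(g)=1,\ \Lambda(t)=-1],\\
\operatorname{Mass}(W)&:=\operatorname{Pos}(W)+\operatorname{Neg}(W).
\end{aligned}$$
By (3), (1), and (4),
$$\operatorname{Pos}(W)-\operatorname{Neg}(W)=\mathbb E\sum_\tau W^g(\tau)F(\tau)=\zeta.$$
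Therefore
$$\operatorname{Mass}(W)=\zeta+2\operatorname{Neg}(W). \tag{5}$$
Let $B:=\sup_W\operatorname{Mass}(W)$. Since $W^g(\tau)\le1$, we have $B\le\sum_{\tau,t}w_{\tau,t}<\infty$.

**Lemma 5.4** (main). *Every $d$-query verifier $W$ satisfies $\operatorname{Neg}(W)\le 13d^2B/N$.*

*Proof.* Fix a run $R=(\rho,\tau,v)$ and a term $t$. Let $D=\operatorname{dom}v\cup\operatorname{dom}t$, so $|D|\le2d$. The matching $\pi$ *induces* on $D$ the set of its edges that have both endpoints in $D$. For a matching $J$ between $D\cap X_0$ and $D\cap X_1$, let $q_D(J)$ be the probability that $\pi$ induces exactly $J$.

Let $\mathcal E(v,t)$ be the event that $v(g)=1$ and $\Lambda(t)\ne0$. For $e\in J$ with $e\subseteq\operatorname{dom}t$, let $\mathcal E_e(v,t)$ be the event that, in addition, $t$ takes the private values on both endpoints of $e$. By Claim 5.3,
$$\Pr[v(g)=1,\ \Lambda(t)=-1]\le\sum_J\ \sum_{e\in J,\ e\subseteq\operatorname{dom}t}q_D(J)\Pr[\mathcal E_e(v,t)\mid J]. \tag{6}$$
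We compare each summand with one in which $e$ is no longer an edge.

**Removing the edge.** Let $\alpha=|D\cap X_0|$ and $\beta=|D\cap X_1|$. The positions of $D\cap X_0$ not covered by $J$ must be matched outside $D$. Hence
$$q_D(J)=\frac{(N-\beta)_{\alpha-|J|}}{(N)_\alpha}.$$
It follows that
$$\frac{q_D(J)}{q_D(J\setminus\{e\})}=\frac1{N-\beta-\alpha+|J|}\le\frac1{N-2d}\le\frac2N. \tag{7}$$

**Comparing the values.** Let $v'$ be $v$ with the endpoints of $e$ deleted from its domain. Since $e\subseteq\operatorname{dom}t$, we still have $\operatorname{dom}v'\cup\operatorname{dom}t=D$. We claim that
$$\Pr[\mathcal E_e(v,t)\mid J]\le\gamma\cdot\Pr[\mathcal E(v',t)\mid J\setminus\{e\}], \tag{8}$$
where $\gamma=1$ if $v$ is defined on neither endpoint of $e$, and $\gamma=4/M$ otherwise.

Write $e=\{x,x'\}$. Fix a matching $\pi$ that induces $J$ and a matching $\pi'$ that induces $J\setminus\{e\}$. The edges that meet $D\setminus e$ do so in the same pattern under $\pi$ and under $\pi'$. By Claim 5.3, the two events impose the same condition on the corresponding labels. The remaining conditions are these.

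- Under $\pi$, the event $\mathcal E_e(v,t)$ requires $\lambda(x)=t(x)$ and $\lambda(x')=t(x')$. If $v$ is defined on an endpoint of $e$, it also prescribes $\lambda(e)$.
- Under $\pi'$, the positions $x$ and $x'$ lie on two different edges, whose other endpoints are outside $D$. The event $\mathcal E(v',t)$ requires the shared values of these edges to be $t(x)$ and $t(x')$.

The values of $\lambda$ on a list of distinct labels have a distribution that depends only on the length of the list. So the two events are equally likely if we omit the condition on $\lambda(e)$. Given all other values, $\lambda(e)$ is uniform on $M-3N+1>M/4$ elements. The condition on it therefore contributes a factor of at most $4/M$. This proves (8).

If $v$ has different values on the two endpoints of $e$, then $\mathcal E_e(v,t)$ is impossible. We discard such summands from (6).

**Modifying the verifier.** For $I\subseteq\{1,\dots,d\}$ with $|I|\in\{1,2\}$, define a verifier $W_I$ as follows. It picks a uniform $y\in Y$ and runs $W$. For each $i\in I$, it answers the $i$-th query of $W$ with $y$ instead of consulting the oracle. Set $W_\emptyset:=W$. All of these are $d$-query verifiers.

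Given $R$ and $e$, let $I$ be the set of indices at which $R$ queries an endpoint of $e$. We define a run $R'$ of $W_I$ whose term is $v'$.

- If $I=\emptyset$, let $R'=R$. Then $\gamma\,\mu(R,t)=\mu(R',t)$.
- Otherwise let $y$ be the value of $v$ on $e$, and let $R'=((\rho,y),\tau,v')$. Its coins have probability $\Pr[\rho]/M$, so $\gamma\,\mu(R,t)=4\mu(R',t)$.

**Counting.** Multiply (6) by $\mu(R,t)$ and sum over $(R,t)$. This bounds $\operatorname{Neg}(W)$ by a sum over tuples $(R,t,J,e)$. Map each tuple to $(I,R',t,J')$, where $J'=J\setminus\{e\}$. By (7) and (8), its contribution is at most
$$\frac2N\cdot\kappa_I\cdot\mu(R',t)\,q_D(J')\Pr[\mathcal E(v',t)\mid J'],$$
where $\kappa_\emptyset=1$ and $\kappa_I=4$ for $I\ne\emptyset$.

The pair $(I,R')$ determines $R$, including the positions of the queries indexed by $I$. So a preimage of $(I,R',t,J')$ is determined by the edge $e$. This edge lies in $\operatorname{dom}t$ and contains the positions indexed by $I$. The number of choices is therefore at most $d^2/4$ if $I=\emptyset$, at most $d$ if $|I|=1$, and at most $1$ if $|I|=2$.

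For fixed $I$, the sum of $\mu(R',t)\,q_D(J')\Pr[\mathcal E(v',t)\mid J']$ over all $R',t,J'$ is $\operatorname{Mass}(W_I)$, which is at most $B$. We conclude that
$$\operatorname{Neg}(W)\le\frac2N\left(\frac{d^2}4+4\cdot d\cdot d+4\binom d2\right)B\le\frac{13d^2}{N}B.$$
∎

**Corollary 5.5.** *Every $d$-query verifier $W$ satisfies $\operatorname{Neg}(W)\le26d^2\zeta/N$.*

*Proof.* By (5) and Lemma 5.4, $B\le\zeta+26d^2B/N\le\zeta+B/2$. Since $B$ is finite, $B\le2\zeta$. Now apply Lemma 5.4 again. ∎

### 5.3 Step 3: putting things together

*Proof of Theorem 5.1.* We compare a lower and an upper bound on
$$A:=\mathbb E\sum_\tau V^g_{\rm acc}(\tau)F(\tau).$$

**Lower bound.** Fix an accepting run $R$ of $V$ and a term $t$, with $D,\alpha,\beta$ as before. The matching $\pi$ induces no edge on $D$ with probability at least $1-\alpha\beta/N\ge1-d^2/N$. In that case $\Lambda(t)=t(g)$ by Claim 5.3, and $g|_D$ is a uniformly random injection. So, for a uniformly random injection $f$,
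$$\Pr[v(g)=1,\ \Lambda(t)=1]\ge(1-d^2/N)\Pr_f[v(f)=t(f)=1].$$
By (2) and completeness,
$$\sum_{R\text{ accepting},\,t}\mu(R,t)\Pr_f[v(f)=t(f)=1]=\mathbb E_f\Big[z(f)\sum_\tau V^f_{\rm acc}(\tau)P_f(\tau)\Big]\ge c\,\zeta.$$
Using (3), we obtain
$$A\ge(1-d^2/N)\,c\,\zeta-\operatorname{Neg}(V).$$

**Upper bound.** By (3), $\mathbb E\sum_\tau V^g(\tau)F(\tau)^-\le\operatorname{Neg}(V)$. By (1),
$$F(\varnothing)^+\le\sum_\tau V^g(\tau)F(\tau)^+=F(\varnothing)+\sum_\tau V^g(\tau)F(\tau)^-.$$
Together with (4), this gives $\mathbb E[F(\varnothing)^+]\le\zeta+\operatorname{Neg}(V)$. The input $g$ is always a no instance, so Lemma 4.2 gives
$$A\le s\big(\zeta+\operatorname{Neg}(V)\big)+\operatorname{Neg}(V).$$

Combining the two bounds with Corollary 5.5,
$$(c-s)\zeta\le\frac{d^2}N\zeta+3\operatorname{Neg}(V)\le\frac{79d^2}{N}\zeta.$$
Dividing by $\zeta>0$ completes the proof. ∎

### 5.4 Upper bounds and proofs of proximity

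The first two protocols below are those of [GMW91], stated for functions instead of graphs.

**Lemma 5.6.**

1. *For every $k$, $\mathsf{DI}_N$ has a two-message $(1,2^{-k})$-proof system. Its verifier makes $k$ queries, and has a $k$-query perfect simulator that never fails.*
2. *$\mathsf{EI}_N$ has a $(1,1/4)$-proof system in which every verifier has an efficient perfect simulator with $z\ge1/2$.*
3. *For $2\le d\le\sqrt N$, $\mathsf{DI}_N$ has a $(1,1-\Omega(d^2/N))$-proof system with a $d$-query verifier and no communication.*

*Proof.* (1) The verifier picks $k$ independent uniform positions and sends their values. It accepts if the prover returns the positions. On a no instance each value has two equally likely preimages. The simulator plays the verifier and answers with the positions it chose.

(2) The prover sends a uniform element $y$ of the common image. The verifier sends a bit $b$, and the prover returns the preimage of $y$ in $X_b$. If the images are disjoint, at most one challenge can be answered.

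The simulator guesses $b$ and sends $f(x)$ for a uniform $x\in X_b$. This value is independent of the guess. So the guess is right with probability exactly $1/2$, and in that case the view has the right distribution.

Run the protocol twice in sequence, and let the simulator make three attempts. It succeeds with probability $1-(3/4)^3>1/2$.

(3) Query $\lfloor d/2\rfloor$ random distinct positions on each side, and reject if two values coincide. The soundness bound is the birthday bound. ∎

In an *interactive proof of proximity*, the verifier must reject inputs that are $\varepsilon$-far, in relative Hamming distance, from a given property. Zero knowledge in this model was studied in [BRV18].

**Corollary 5.7.** *Let $0<\varepsilon\le1/2$. Injectivity of $f\colon X\to Y$ has an honest-verifier PZK proof of proximity in which the verifier and simulator make $O(1/\varepsilon)$ queries. In any proof of proximity for it that is PZK against all verifiers, or is public coin and honest-verifier PZK, the verifier or the simulator for $V_{\rm rand}$ makes $\Omega(\sqrt N)$ queries.*

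*Proof.* A function at distance at least $\varepsilon$ from injective has at most $(1-\varepsilon)|X|$ distinct values. So the protocol of Lemma 5.6(1) has soundness error at most $(1-\varepsilon)^k$. No instances of $\mathsf{DI}_N$ are at distance $1/2$ from injective, so the lower bound follows from Theorem 5.1. ∎

## 6 Perfect completeness and unions

In this section $V$ is the honest verifier, which may use private coins, and $S$ is a candidate simulator for it. We call $S$ *faithful* on an input $h$ if there is a prover such that $S^h$ outputs each view with probability $z(h)$ times the probability of that view when $V^h$ interacts with this prover. Here $z(h)=\Pr[S^h\ne\bot]$ may be zero.

We use the following standard fact. A function on $\{0,1\}^N$ of degree at most $k$ that vanishes on a Hamming ball of radius $k$ is identically zero. To see it, move the center to the origin and evaluate at the indicator vector of a minimal monomial.

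**Lemma 6.1.** *Let $V$ and $S$ be $d$-query algorithms on inputs $(u,f)$, where $u\in\{0,1\}^N$ and $6d\le N$. Fix $f$. If $S$ is faithful on $(u,f)$ for every $u$ of weight at least $2N/3$, then it is faithful on $(u,f)$ for every $u$.*

*Proof.* Let $\sigma(\rho,\tau)$ be the probability that $S$ outputs coins $\rho$ and a transcript beginning with the prefix $\tau$. Let $\sigma(\rho,\tau c)=\sum_a\sigma(\rho,\tau ca)$. Let $\chi(\rho,\tau,c)$ indicate that $V$, given coins $\rho$ and the prover messages of $\tau$, sends $c$ next. These quantities and $z$ have degree at most $d$ as functions of $u$. Consider the identities
$$\begin{aligned}
\sigma(\rho,\varnothing)&=\Pr[\rho]\,z,\\
\sigma(\rho,\tau c)&=\chi(\rho,\tau,c)\,\sigma(\rho,\tau),\\
\sigma(\rho,\tau ca)\,\sigma(\rho',\tau c)&=\sigma(\rho',\tau ca)\,\sigma(\rho,\tau c).
\end{aligned}$$
They hold whenever $S$ is faithful. The third expresses that the prover's reply does not depend on the verifier's coins, given the messages so far.

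Conversely, suppose that they hold. Let the prover answer $a$ after $\tau c$ with probability $\sigma(\rho,\tau ca)/\sigma(\rho,\tau c)$, for any $\rho$ that makes the denominator positive. If there is no such $\rho$, it answers arbitrarily. The third identity shows that the choice of $\rho$ does not matter. Induction on the number of rounds, using the first two identities, shows that $S$ is faithful with this prover.

The identities have degree at most $2d\le N/3$. They hold on the ball of radius $2d$ around $1^N$, and hence everywhere. ∎

**Theorem 6.2.** *Consider a $(1,s)$-proof system for $\mathsf{GapMaj}_N$ with $s<1$. If its verifier $V$ and a perfect simulator $S$ for $V$ each make at most $d$ queries, then $d>N/6$.*

*Proof.* Suppose $6d\le N$. The probability that $S^u$ outputs a view on which $V^u$ rejects has degree at most $2d$ in $u$. By perfect completeness it vanishes on all yes instances, so it vanishes everywhere.

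Take an execution of $S$ on $1^N$ that does not output $\bot$. Let $u$ have ones exactly at the positions read in that execution. Then $u$ is a no instance and $z(u)>0$. By Lemma 6.1, with no second input, $S$ is faithful on $u$. The corresponding prover is never rejected, which contradicts $s<1$. ∎

An instance of $\mathsf{GapMaj}_N\vee\mathsf{EI}_N$ is a pair $(u,f)$ of instances of the two problems. It is a yes instance if at least one of them is.

**Theorem 6.3.** *Consider a $(2/3,1/3)$-proof system for $\mathsf{GapMaj}_N\vee\mathsf{EI}_N$. Suppose that its verifier $V$ has a perfect simulator $S$ with $z\ge1/2$, and that each makes at most $d$ queries. Then $d\ge\sqrt N/62$.*

*Proof.* If $6d>N$ we are done, so assume $6d\le N$. Consider the following $2d$-query algorithm on input $f$. It runs $S$ on $(0^N,f)$. If the output is $\bot$, it accepts with probability $1/2$. Otherwise it outputs the decision of $V$ on the simulated view.

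Suppose that $f$ has equal images. Then $(0^N,f)$ is a yes instance, and the algorithm accepts with probability at least $1/2+z/6\ge7/12$.

Suppose that $f$ has disjoint images. Then $(u,f)$ is a yes instance whenever $u$ has weight at least $2N/3$. By Lemma 6.1, $S$ is faithful on the no instance $(0^N,f)$. By soundness, the algorithm accepts with probability at most $(1-z)/2+z/3\le1/2$.

Negating its answer gives a $(1/2,5/12)$-proof system for $\mathsf{DI}_N$ with no communication. Theorem 5.1 applies to this system, so $1/12\le80(2d)^2/N$. Hence $d\ge\sqrt{N/3840}\ge\sqrt N/62$. ∎

## 7 The oracle

**Theorem 7.1** (formal statement of Theorems 1.1 and 1.3). *There is an oracle $O$ for which all of the following hold.*

1. *There is a language $L_1\notin\mathbf{PZK}^O\cup\mathbf{pubHVPZK}^O$ that has a two-message honest-verifier PZK proof. This proof has perfect completeness, soundness error $2^{-n}$, and a simulator that never fails. Moreover, the complement of $L_1$ is in $\mathbf{PZK}^O$.*
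2. *There is a language $L_2\in\mathbf{BPP}^O$ that has no honest-verifier PZK proof with perfect completeness.*
3. *There are languages $L_3\in\mathbf{BPP}^O$ and $L_3'\in\mathbf{PZK}^O$ such that $L_3\cup L_3'\notin\mathbf{HVPZK}^O$. In particular, neither $\mathbf{PZK}^O$ nor $\mathbf{HVPZK}^O$ is closed under union.*

*Proof.* For each $n$, let $N=2^n$. The oracle stores three instances with index $n$, on separate *tracks*:

1. an instance of $\mathsf{DI}_N$;
2. an instance of $\mathsf{GapMaj}_N$;
3. an instance of $\mathsf{GapMaj}_N\vee\mathsf{EI}_N$.

A query specifies a track, the index $n$ in unary, a position, and a bit of the value at that position. Thus one oracle query can be answered with one query to a stored instance.

Let $L_1$ and $L_2$ contain $1^n$ when the instance on track 1 or track 2, respectively, is a yes instance. Define $L_3$ and $L_3'$ in the same way from the two components of track 3. The positive claims hold for any choice of instances, by Lemma 5.6 and by sampling. Note that $\mathbf{BPP}^O\subseteq\mathbf{PZK}^O$, using a prover that sends nothing.

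For the negative claims, enumerate all tuples $(j,V,S,p)$. Here $j$ is a track, and $V$ and $S$ are oracle machines clocked by the polynomial $p$. We treat one tuple per stage.

Choose $n$ larger than every index fixed so far, and large enough that $p(n)<2^{n/2}/62$. Fix arbitrarily every unfixed instance of index at most $\max(n,p(n))$, except the one with track $j$ and index $n$. On input $1^n$, the machines $V$ and $S$ are now $p(n)$-query algorithms for this remaining instance.

Apply Theorem 5.1, 6.2, or 6.3, according to whether $j$ is 1, 2, or 3. It shows that at least one of the following exists:

- a no instance on which $V$ violates soundness;
- a yes instance on which no prover both has the required completeness and is perfectly simulated by $S$ with $z\ge1/2$.

On track 1, simulation refers to the view of $V_{\rm rand}$. On tracks 2 and 3 it refers to the view of $V$. On track 2 the required completeness is 1.

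Store such an instance. Later stages change nothing that $V$ or $S$ can query on input $1^n$.

If $L_1$ were in $\mathbf{PZK}^O$ or in $\mathbf{pubHVPZK}^O$, then $V_{\rm rand}$ would have a polynomial-time perfect simulator. That simulator and the honest verifier would form a pair defeated at some stage. The same argument, with the honest verifier's simulator, proves the negative claims in parts 2 and 3. ∎

**Remark 7.2** (open questions). Our argument uses only the verifier $V_{\rm rand}$. It therefore does not decide whether public-coin honest-verifier PZK proofs with polynomially many rounds can be protected against all verifiers. Nor does it decide whether private coins add power to general PZK. We also do not know whether Theorem 5.1 survives access to a low-degree extension of the input. That would rule out transformations based on arithmetization, the tool used in [BCF+16].

## A Prior work on perfect zero knowledge interactive proofs

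**Upper bounds and separations.** Fortnow [For87] and Aiello and Håstad [AH91] showed that languages with PZK or SZK proofs lie in $\mathbf{AM}\cap\mathbf{coAM}$. They introduced the idea of deriving a cheating prover from the simulator, which underlies Section 4 and Lemma 6.1.

The closest work to ours is [BCH+17]. Its separations rest on the relativizing containment $\mathbf{HVPZK}\subseteq\mathbf{PP}$ and on threshold-degree lower bounds. These cannot apply to $\mathsf{DI}_N$, which lies in $\mathbf{HVPZK}$. Part 1 of Theorem 7.1 also gives a new proof of their result that $\mathbf{PZK}$ is not closed under complement relative to an oracle. Further containments and separations appear in [DGPV20].

**Public coins.** Malka [Mal15] gave a complete problem for non-interactive PZK and a hard problem for public-coin PZK. Hardness of public-coin honest-verifier PZK has recently been used as an assumption in the study of one-time programs [GLQ+26]. Theorem 7.1 shows that, relative to an oracle, this class is strictly smaller than $\mathbf{HVPZK}$.

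**Related tools.** Distinguishing equal from disjoint images is the set equality problem of quantum query complexity [AS04]. Signed distributions are a familiar tool, both as dual witnesses for polynomial degree and in the analysis of non-signaling strategies [AB11, CMS18]. Here we apply them to provers and control their negative part through Lemma 5.4.
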